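\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Constant $\sigma_k$ curvature foliations]{Foliations of flat spacetimes by hypersurfaces of constant $\sigma_k$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cauchy hypersurfaces of constant $\sigma_k$ curvature, $1\le k\le n$, in flat maximal globally hyperbolic spacetimes of dimension $n+1$ whose linear holonomy is a cocompact lattice. We prove that a hypersurface with $\sigma_k=c$ exists exactly when $c$ lies in an interval $(0,c_*)$, and that it is unique and strictly convex. These hypersurfaces foliate the spacetime if and only if $c_*=\infty$. This is the case when all strata of the spacetime have dimension at least $k/2$. It is not the case when the initial singularity contains a spacelike disc of dimension greater than $n-k/2$. For spacetimes obtained by bending along totally geodesic hypersurfaces, of rank $m\le n-1$, the two conditions are complementary, and the foliation exists if and only if $k\le 2(n-m)$. In particular, the known foliation theorems for $k=1$ and $k=2$ fail for every $3\le k\le n$ in every dimension.
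\end{abstract}

\maketitle

\baselineskip16pt
\parskip3pt

\section{Introduction}

A foliation of a spacetime by Cauchy hypersurfaces of constant curvature provides a canonical time function. For flat spacetimes with compact Cauchy hypersurfaces, which were classified by Mess \cite{Mess}, Bonsante \cite{Bon} and Barbot \cite{Bar}, the existence of such foliations has been studied for several curvature functions. The mean curvature was treated by Andersson \cite{And} and by Andersson, Barbot, B\'eguin and Zeghib \cite{ABBZ}. Barbot, B\'eguin and Zeghib \cite{BBZ} constructed foliations of constant Gauss curvature in dimension $2+1$. Smith \cite{Smi} obtained foliations of constant scalar curvature in dimension $3+1$, and Bayard and Seppi \cite{BS} extended this to all dimensions. In the other direction, Bonsante and Fillastre \cite{BF} solved the equivariant Minkowski problem in the weak sense, and showed by an example of Pogorelov type that beyond dimension $2+1$ the solution of constant Gauss--Kronecker curvature need not be smooth.

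In terms of the elementary symmetric functions $\sigma_k$ of the principal curvatures, the answer is thus positive for $k=1,2$ and can be negative for $k=n$. For intermediate $k$, entire hypersurfaces of constant $\sigma_k$ curvature in Minkowski space were constructed by Wang and Xiao \cite{WX} and Ren, Wang and Xiao \cite{RWX}, under smoothness assumptions on the data at infinity. The data coming from a spatially compact spacetime are in general not smooth, and we know of no answer to the foliation problem for $3\le k\le n-1$. In this paper we answer it for all $k$, and we relate the answer to the geometry of the initial singularity.

Let $\R^{n,1}$, $n\ge2$, be Minkowski space, with $\ip xy=-x_0y_0+\sum_{i\ge1}x_iy_i$, and let $\Hn$ be the hyperboloid of future unit timelike vectors. Let $\Lambda\subset SO^+(n,1)$ be a torsion free cocompact lattice and $M=\Hn/\Lambda$. A cocycle $\tau:\Lambda\to\R^{n,1}$ defines an affine action $x\mapsto\gamma x+\tau_\gamma$, which we denote by $\Lambda_\tau$. By \cite{Mess,Bon,Bar}, there is a maximal open future convex domain $D\ne\R^{n,1}$ invariant under $\Lambda_\tau$, the action on $D$ is free and proper, and
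\[
\M_\tau=D/\Lambda_\tau
\]
is a flat maximal globally hyperbolic spacetime with Cauchy hypersurfaces diffeomorphic to $M$. Up to time reversal, these are all the flat maximal globally hyperbolic spatially compact spacetimes with linear holonomy $\Lambda$. We consider the equation
\begin{equation}\label{eq}
\sigma_k(\kappa)=\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}=c
\end{equation}
for a smooth spacelike Cauchy hypersurface of $\M_\tau$. Here $c$ is a constant, and the principal curvatures $\kappa_i$ are taken with the sign for which $\Hn$ has $\kappa_i=1$. Strictly convex means that all $\kappa_i>0$.

Our first result describes all solutions of \eqref{eq}.

\begin{theorem}\label{main1}
Let $1\le k\le n$. For every $\tau$ there is $c_*=c_*(\tau,k)\in(0,\infty]$ with the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a solution if and only if $0<c<c_*$. The solution $S_c$ is unique and strictly convex.
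\item[(ii)] The hypersurfaces $S_c$ form a smooth foliation of an open subset of $\M_\tau$. If $c_*=\infty$, this subset is $\M_\tau$. If $c_*<\infty$, its complement has nonempty interior.
\end{itemize}
\end{theorem}

For $x\in\partial D$ let $\Sigma_x\subset\Hn$ be the set of unit normals of the spacelike support hyperplanes of $D$ at $x$. The nonempty sets $\Sigma_x$ are called the \emph{strata} of $\M_\tau$. Each stratum is the convex hull of a set of at least two points at infinity \cite{Bon}, so its dimension is at least $1$.

\begin{theorem}\label{main2}
If every stratum of $\M_\tau$ has dimension at least $k/2$, then $c_*=\infty$. Hence $\M_\tau$ is foliated by strictly convex Cauchy hypersurfaces of constant $\sigma_k$ curvature.
\end{theorem}

Large faces of $\partial D$ have the opposite effect. By a spacelike disc we mean a closed round ball in a spacelike affine subspace.

\begin{theorem}\label{main3}
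Suppose that $\partial D$ contains a spacelike disc of radius $r$ and dimension $m>n-k/2$. Then every Cauchy hypersurface $S$ of $\M_\tau$ satisfies
\[
\min_S\sigma_k\le C(n,k)\,r^{-k}.
\]
In particular $c_*<\infty$, and $\M_\tau$ has no foliation by Cauchy hypersurfaces of constant $\sigma_k$ curvature.
\end{theorem}

The standard examples of nontrivial cocycles come from bending \cite{JM,Bon}. A finite family of closed embedded totally geodesic hypersurfaces of $M$, with positive weights, determines a cocycle $\tau$; see Section 5. The \emph{rank} of the family is the largest dimension of the space spanned by the normals of the members passing through one point. For these spacetimes we obtain a necessary and sufficient condition.

\begin{theorem}\label{main4}
Let $\tau$ be obtained by bending along a family of rank $m\le n-1$. Then $\M_\tau$ is foliated by Cauchy hypersurfaces of constant $\sigma_k$ curvature if and only if
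\[
k\le 2(n-m).
\]
For every $n\ge2$ there is a closed hyperbolic $n$-manifold which contains families of each rank $1\le m\le n-1$.
\end{theorem}

Theorem \ref{main2} always applies when $k\le2$. Taking $m=n-1$ in Theorem \ref{main4}, we get

\begin{cor}\label{cor}
Let $1\le k\le n$. All the spacetimes $\M_\tau$ of dimension $n+1$ are foliated by Cauchy hypersurfaces of constant $\sigma_k$ curvature if and only if $k\le 2$.
\end{cor}

\begin{remark}
For $k\le2$, the existence of the foliation is due to \cite{And,ABBZ,BBZ,Smi,BS}. For $k=n$, the principle that a solution is smooth unless it reaches $\partial D$, and the idea of forcing this contact by a barrier of Pogorelov type, are due to \cite{BF}. For intermediate $k$, equation \eqref{eq} is not of Monge--Amp\`ere type and admits, a priori, nonconvex solutions. Our barrier is therefore built in spacetime, and the proof of Theorem \ref{main3} uses no convexity of $S$.
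\end{remark}

\begin{remark}
Replacing $\tau$ by $s\tau$, $s>0$, dilates the spacetime. So the counterexamples occur arbitrarily close to the Lorentz cone $\tau=0$, which is foliated for every $k$. For a general cocycle, Theorem \ref{main1} applies, but we do not decide whether $c_*$ is finite when neither Theorem \ref{main2} nor Theorem \ref{main3} does.
\end{remark}

Section 2 contains the basic facts on support functions and a comparison principle. In Section 3 we derive two-sided curvature bounds for solutions which stay away from $\partial D$. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorems \ref{main3} and \ref{main4} in Section 5.

\section{Preliminary}

Let $\mathcal C$ be the open cone of future timelike vectors, $E_0=(1,0,\dots,0)$, and $g$ the metric of $\Hn$. We identify a function on $\Hn$ with its extension to $\mathcal C$, homogeneous of degree one, and call it convex if the extension is convex. It is \emph{equivariant} if
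\[
h(\gamma\xi)=h(\xi)+\ip{\tau_\gamma}{\gamma\xi},\qquad \gamma\in\Lambda,\ \xi\in\Hn .
\]
The difference of two equivariant functions is a function on $M$. Smooth equivariant functions exist. For instance, if $\chi\in C_c^\infty(\Hn)$ and $\sum_\gamma\chi(\gamma^{-1}\xi)=1$, one may take
\begin{equation}\label{hbar}
\bar h(\xi)=\sum_{\gamma\in\Lambda}\chi(\gamma^{-1}\xi)\ip{\tau_\gamma}{\xi}.
\end{equation}

We use the following facts from \cite{Bon,BF}. The domain $D$ satisfies $\overline D+\mathcal C\subset D$. Its support function
\[
h_\tau(\xi)=\sup_{x\in D}\ip x\xi
\]
is finite, convex and equivariant on $\Hn$. The strata are the nonempty sets $\Sigma_x=\{\xi\in\Hn:\ip x\xi=h_\tau(\xi)\}$, $x\in\overline D$. They cover $\Hn$, and each point of a stratum is an interior point of a geodesic segment contained in it.

Since $h_\tau$ is locally bounded on $\mathcal C$, for each compact $F\subset\Hn$ there is $C>0$ with
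\begin{equation}\label{coercive}
\ip x\xi\le C-C^{-1}\|x\|,\qquad x\in\overline D,\ \xi\in F,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. In particular the sets $\overline D\cap\{x_0\le s\}$ are compact. For $\delta>0$ put
\[
D_\delta=\{x:\ \ip x\xi\le h_\tau(\xi)-\delta\ \text{ for all }\xi\in\Hn\}.
\]
The closed convex set $\overline D+\delta(\Hn+\overline{\mathcal C})$ has support function $h_\tau-\delta$, so it equals $D_\delta$. Hence $D_\delta$ is a closed subset of $\R^{n,1}$ contained in the open set $D$.

For a smooth function $h$ on $\Hn$ we write
\[
R_h=\nabla^2h-hg .
\]
This is the restriction to $T\Hn$ of the Hessian of the homogeneous extension. If $h$ is equivariant, $R_h$ is a tensor on $M$.

\begin{lem}\label{maximal}
Let $h_1,h_2$ be convex and equivariant. Suppose that each point of $\Hn$ is an interior point of a geodesic segment on which $h_2$ agrees with a linear function. Then $h_1\le h_2$. If moreover $h_1$ is smooth and $R_{h_1}>0$, then $h_1<h_2$. In particular this holds for $h_2=h_\tau$.
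\end{lem}

\begin{proof}
Let $\varphi=h_1-h_2$ attain its maximum at $\xi$. Let $\xi_\pm$ be the points of the segment at a small distance $s>0$ from $\xi$. Then $\xi_++\xi_-=2\cosh s\,\xi$, and the convexity of $h_1$ gives
\[
2\varphi(\xi)\ge\varphi(\xi_+)+\varphi(\xi_-)\ge2\cosh s\,\varphi(\xi).
\]
The last inequality is strict if $R_{h_1}>0$. The lemma follows.
\end{proof}

We identify a Cauchy hypersurface of $\M_\tau$ with its lift $S\subset D$. The lifts are exactly the smooth entire spacelike graphs in $D$ which are invariant under $\Lambda_\tau$ and have compact quotient. Let $X$ be the position vector, $\nu$ the future unit normal and $A=(a_{ij})$ the second fundamental form, so that in an orthonormal frame
\[
\nabla_i\nabla_jX=a_{ij}\nu,\qquad \nabla_i\nu=a_{ij}e_j .
\]
If $S$ is strictly convex, then $\nu:S\to\Hn$ is a diffeomorphism. The support function $h=\ip X\nu$ is then smooth and equivariant, and
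\[
X=\nabla h-h\xi,\qquad R_h=A^{-1}.
\]
Conversely, let $h$ be smooth and equivariant with $R_h>0$. Then $\nabla h-h\xi$ is a spacelike immersion with complete induced metric, hence an entire graph. It bounds the convex set $\{x:\ip x\xi\le h(\xi)\ \text{for all }\xi\}$, which lies in $D$ by Lemma \ref{maximal}. So it is a strictly convex Cauchy hypersurface.

Let $\Gamma_k$ be the G\r{a}rding cone, that is, the component of $\{\sigma_k>0\}$ containing the positive definite matrices. If $A\in\Gamma_k$ and $B\ge A$, then $\sigma_k(B)\ge\sigma_k(A)$. The function $\sigma_k^{1/k}$ is concave on $\Gamma_k$, and $(\sigma_j/\sigma_l)^{1/(j-l)}$, $l<j$, is concave on positive definite matrices.

\begin{lem}\label{basic}
Every Cauchy hypersurface $S$ lies in $D_\delta$ for some $\delta>0$, and has a point where $A>0$. If $\sigma_k>0$ on $S$, then $A\in\Gamma_k$ on $S$.
\end{lem}

\begin{proof}
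By \eqref{coercive}, for each $\xi\in\Hn$ the function $\ip x\xi$ attains its maximum $h_S(\xi)$ on $S$. As $S\subset D$, the continuous function $h_\tau-h_S$ on $M$ is positive, which gives $\delta$. At a maximum point we have $\nu=\xi$ and $A\ge0$. By Sard's theorem we may choose $\xi$ to be a regular value of $\nu$, and then $A>0$ at this point. The last assertion follows since $S$ is connected.
\end{proof}

So \eqref{eq} can only be solved for $c>0$. Let
\[
\ell(c)=\Big(\binom nk\frac1c\Big)^{1/k}
\]
be the radius of the hyperboloid with $\sigma_k=c$. For a timelike vector $\zeta$ we write $|\zeta|=\sqrt{-\ip\zeta\zeta}$.

\begin{lem}\label{comparison}
{\rm(i)} Let $S$ be a Cauchy hypersurface with $\sigma_k\ge c>0$. If $p\in S$, $q\in\overline D$ and $p-q\in\mathcal C$, then $|p-q|\le\ell(c)$.

{\rm(ii)} Let $S_1,S_2$ solve \eqref{eq} with constants $c_1\le c_2$. Then no point of $S_2$ lies in the timelike future of $S_1$. In particular, \eqref{eq} has at most one solution for each $c$.
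\end{lem}

\begin{proof}
By \eqref{coercive}, the set of pairs $(q,p)\in\overline D\times S$ with $p-q\in\overline{\mathcal C}$ is compact modulo $\Lambda_\tau$. So $|p-q|$ attains a maximum $l>0$ on it. At a maximum pair, $S$ is touched at $p$ from the future by the hyperboloid $q+l\Hn$. Hence $A\le l^{-1}I$ and $c\le\binom nkl^{-k}$. This proves (i).

If (ii) fails, then in the same way $|p-q|$ attains a maximum $l>0$ among the pairs $(q,p)\in S_1\times S_2$ with $p-q\in\mathcal C$. At a maximum pair $p-q=l\xi$, where $\xi$ is normal to both hypersurfaces. The second order condition reads
\[
A_2(w,w)\le A_1(v,v)+l^{-1}\ip{w-v}{w-v},\qquad v,w\in\xi^\perp .
\]
Taking $v=(1-\varepsilon)w$ and using $A_2\in\Gamma_k$, we get
\[
c_2\le\sigma_k\big((1-\varepsilon)^2A_1+\varepsilon^2l^{-1}I\big)=c_1(1-2k\varepsilon)+O(\varepsilon^2).
\]
For small $\varepsilon>0$ this contradicts $0<c_1\le c_2$.
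\end{proof}

Let $S$ be a strictly convex solution of \eqref{eq} with support function $h$. By (i), for $q\in\overline D$ and $\xi\in\Hn$ the point $q+\ell(c)\xi$ lies on $S$ or in its future. Therefore
\begin{equation}\label{C0}
h_\tau-\ell(c)\le h<h_\tau .
\end{equation}

\section{A priori estimates}

In this section $S$ is a convex solution of \eqref{eq}, with principal curvatures $\kappa_1\ge\dots\ge\kappa_n\ge0$. We compute at a point, in an orthonormal frame in which $A$ is diagonal. We write $\sigma^{ij}=\partial\sigma_k/\partial a_{ij}$ and $\LL=\sigma^{ij}\nabla_i\nabla_j$. The notation $(\kappa|i)$ means that the entry $\kappa_i$ is deleted. The second derivative of $\sigma_k$ in the direction of a symmetric matrix $B$ is
\[
\sigma''(B,B)=\sum_{i\ne j}\sigma_{k-2}(\kappa|ij)\,(B_{ii}B_{jj}-B_{ij}^2).
\]
The tensor $\nabla A$ is totally symmetric by the Codazzi equation. Differentiating \eqref{eq} and using the Gauss equation, we have for each fixed $j$
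\begin{equation}\label{simons}
\sigma^{ii}\nabla_ja_{ii}=0,\qquad
\LL a_{jj}=-\sigma''(\nabla_jA,\nabla_jA)+\kappa_j\,\sigma^{ii}\kappa_i^2-kc\,\kappa_j^2 .
\end{equation}
Since $\sum_i\sigma^{ii}\kappa_i=kc$ and the first term of this sum is the largest,
\begin{equation}\label{ellip}
\sigma^{ii}\ge\sigma^{11}\ge\frac{kc}{n\kappa_1}\quad\text{for each }i,\qquad
\sum_i\sigma^{ii}\kappa_i^2\ge\frac kn\,c\,\kappa_1 .
\end{equation}

Multiple eigenvalues are handled by \cite[Lemma 5]{BCD}. Suppose that a smooth function $\varphi$ satisfies $\varphi\ge\kappa_1$ near a point, with equality at the point, and let $\mu$ be the multiplicity of $\kappa_1$ there. Then at this point
\begin{equation}\label{BCD}
\nabla_ia_{jl}=\varphi_i\delta_{jl}\quad(j,l\le\mu),\qquad
\varphi_{ii}\ge\nabla_i\nabla_ia_{11}+2\sum_{j>\mu}\frac{(\nabla_ia_{1j})^2}{\kappa_1-\kappa_j}.
\end{equation}
The same statement for $-A$ applies to functions touching $\kappa_n$ from below.

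We begin with a concavity inequality. Inequalities of this kind for convex solutions go back to Guan, Ren and Wang \cite{GRW}; see also Chu \cite{Chu}. We give a direct proof of the form we need.

\begin{lem}\label{algebra}
Let $2\le k\le n$. There is $\theta=\theta(n,k)>0$ with the following property. If $\kappa_1\ge\dots\ge\kappa_n>0$, $\kappa_k\le\theta\kappa_1$ and $\sum_i\sigma^{ii}\zeta_i=0$, then
\[
-\sum_{i\ne j}\sigma_{k-2}(\kappa|ij)\zeta_i\zeta_j+\frac2{\kappa_1}\sum_{j\ge2}\sigma^{jj}\zeta_j^2
\ge\Big(1+\frac1{2k}\Big)\frac{\sigma^{11}\zeta_1^2}{\kappa_1}.
\]
\end{lem}

\begin{proof}
Put $\kappa'=(\kappa_2,\dots,\kappa_n)$, $s=\sigma_{k-1}(\kappa')=\sigma^{11}$ and $q=\sigma_k(\kappa')/s$, so that $\sigma_k=s(\kappa_1+q)$. Dots denote derivatives along the line $\kappa+\varepsilon\zeta$ at $\varepsilon=0$. Since $\dot\sigma_k=0$,
\[
y:=\frac{\zeta_1+\dot q}{\kappa_1+q}=-\frac{\dot s}s .
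\]
The functions $s^{1/(k-1)}$ and $q$ are concave. Hence
\begin{equation}\label{alg1}
-\frac{\ddot\sigma_k}{\sigma_k}=-(\log s)^{\cdot\cdot}-\frac{\ddot q}{\kappa_1+q}+y^2\ge\frac k{k-1}\,y^2 .
\end{equation}

A subset of $\{2,\dots,n\}$ with at least $k-1$ elements has largest element at least $k$. Removing this element from each monomial gives
\[
q\le n\kappa_k,\qquad \sigma_{k-1}(\kappa'|j)\le n\kappa_k\,\sigma_{k-2}(\kappa'|j).
\]
The derivatives $q_j=\partial q/\partial\kappa_j$ are nonnegative by Newton's inequality, and
\[
q_j\le\frac{\sigma_{k-1}(\kappa'|j)}s\le1 .
\]
Since $\sigma^{jj}\ge\kappa_1\sigma_{k-2}(\kappa'|j)$, we also have $q_j\le n\theta\,\sigma^{jj}/s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{alg2}
\dot q^2\le\Big(\sum_{j\ge2}q_j\Big)\sum_{j\ge2}q_j\zeta_j^2\le\frac{n^2\theta}s\sum_{j\ge2}\sigma^{jj}\zeta_j^2 .
\end{equation}
By \eqref{alg1}, \eqref{alg2} and $q\le n\theta\kappa_1$, the left hand side in the lemma is at least
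\[
\frac s{\kappa_1}\Big(\frac{k\,(\zeta_1+\dot q)^2}{(k-1)(1+n\theta)}+\frac{2\dot q^2}{n^2\theta}\Big)
\ge\frac{s\zeta_1^2}{\kappa_1}\Big(\frac{(k-1)(1+n\theta)}k+\frac{n^2\theta}2\Big)^{-1}.
\]
As $\frac k{k-1}>1+\frac1{2k}$, it suffices to take $\theta$ small.
\end{proof}

\begin{lem}\label{jacobi}
Let $k\ge2$ and let $S$ be a strictly convex solution of \eqref{eq}. Suppose that a smooth function $\varphi$ touches $\kappa_1$ from above at a point where $\kappa_1\ge c^{1/k}/\theta$. Then at this point
\[
\LL\log\varphi\ge\frac1{2k}\,\sigma^{ii}(\log\varphi)_i^2+\sigma^{ii}\kappa_i^2-kc\,\kappa_1 .
\]
\end{lem}

\begin{proof}
Since $\kappa_k^k\le c$, we have $\kappa_k\le\theta\kappa_1$. Put $\zeta_j=\nabla_1a_{jj}$. By \eqref{BCD} and the Codazzi equation, $\zeta_1=\varphi_1$ and $\nabla_1a_{1j}=\varphi_j$ for all $j$, while $\zeta_j=\varphi_j=0$ for $1<j\le\mu$.

We insert \eqref{simons} into \eqref{BCD}. Of the nonnegative terms in \eqref{BCD} we keep those with $i=1$ and $i=j$. Of the off-diagonal terms in $-\sigma''$ we keep those with indices $(1,j)$ and $(j,1)$, $j>\mu$. Using $(\kappa_1-\kappa_j)\sigma_{k-2}(\kappa|1j)=\sigma^{jj}-\sigma^{11}$, we obtain
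\[
\LL\varphi\ge-\sum_{i\ne j}\sigma_{k-2}(\kappa|ij)\zeta_i\zeta_j
+2\sum_{j>\mu}\frac{\sigma^{jj}(\zeta_j^2+\varphi_j^2)}{\kappa_1-\kappa_j}
+\kappa_1\sigma^{ii}\kappa_i^2-kc\,\kappa_1^2 .
\]
Now $\kappa_1-\kappa_j\le\kappa_1$, and $\sum_i\sigma^{ii}\zeta_i=0$ by \eqref{simons}. So Lemma \ref{algebra} gives
\[
\LL\varphi\ge\Big(1+\frac1{2k}\Big)\frac{\sigma^{ii}\varphi_i^2}{\kappa_1}+\kappa_1\sigma^{ii}\kappa_i^2-kc\,\kappa_1^2 ,
\]
which is equivalent to the assertion.
\end{proof}

Next we bound the gradient and the curvature of solutions which stay away from $\partial D$. The second bound is of Pogorelov type; compare \cite{WX}. On $S$ we put
\[
t=-\ip X{E_0},\qquad v=-\ip\nu{E_0}\ge1 .
\]
Then
\begin{equation}\label{tv}
|\nabla t|^2=v^2-1,\qquad v_i=\kappa_it_i,\qquad \LL t=kcv,\qquad \LL v=v\,\sigma^{ii}\kappa_i^2 .
\end{equation}

\begin{lem}\label{upper}
Let $0<c_0\le c\le c_1$ and $\delta>0$, and let $S\subset D_\delta$ be a strictly convex solution of \eqref{eq}. There are a compact set $Q\subset D$ and constants $V(s)$, $s\in\R$, and $C$, depending only on $\Lambda,\tau,k,c_0,c_1,\delta$, such that
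\[
S\subset\Lambda_\tau Q,\qquad v\le V(s)\ \text{ on }S\cap\{t\le s\},\qquad \kappa_1\le C\ \text{ on }S.
\]
\end{lem}

\begin{proof}
Let $F\subset\Hn$ be a compact set with $\Lambda F=\Hn$. By \eqref{coercive} and \eqref{C0}, the points of $S$ with normal in $F$ lie in a fixed compact set $Q\subset D_\delta$. This gives the first assertion.

The set $D_\delta\cap\{x_0\le s\}$ is a compact subset of $D$. So there is $\delta'>0$ such that $x-\delta'E_0\in D$ for all $x$ in it. If $x\in S\cap\{t\le s\}$ has normal $\xi$, then by \eqref{C0}
\[
\ip x\xi+\delta'\xi_0\le h_\tau(\xi)\le\ip x\xi+\ell(c_0).
\]
Hence $v=\xi_0\le\ell(c_0)/\delta'=:V(s)$.

If $k=1$ then $\kappa_1\le c$, so assume $k\ge2$. Fix $s=1+\max_Qx_0$ and $V=V(s)$, and put
\[
B=2n,\qquad\varepsilon=\min\Big\{\frac1{2k},\frac1{B^2V^2}\Big\},\qquad\beta=\frac2\varepsilon .
\]
The function
\[
\Psi=\log\kappa_1+\beta\log(s-t)+Bv
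\]
attains its maximum $\Psi_0$ on $S\cap\{t<s\}$ at some point $p$. Then $\varphi=e^{\Psi_0-Bv}(s-t)^{-\beta}$ touches $\kappa_1$ from above at $p$. By \eqref{tv},
\begin{align*}
\LL\log\varphi&=\frac{\beta kcv}{s-t}+\frac{\beta\,\sigma^{ii}t_i^2}{(s-t)^2}-Bv\,\sigma^{ii}\kappa_i^2,\\
(\log\varphi)_i^2&=\Big(\frac{\beta t_i}{s-t}-B\kappa_it_i\Big)^2\ge\frac{\beta^2t_i^2}{2(s-t)^2}-B^2V^2\kappa_i^2 .
\end{align*}
Suppose that $\kappa_1(p)\ge c^{1/k}/\theta$. We apply Lemma \ref{jacobi} with $\frac1{2k}$ replaced by the smaller number $\varepsilon$. The terms containing $t_i^2$ cancel by the choice of $\beta$, and \eqref{ellip} gives at $p$
\[
\frac{\beta kcV}{s-t}\ge(Bv+1-\varepsilon B^2V^2)\,\sigma^{ii}\kappa_i^2-kc\,\kappa_1\ge kc\,\kappa_1 .
\]
Thus at $p$ either $\kappa_1\le c^{1/k}/\theta$ or $(s-t)\kappa_1\le\beta V$. Since $t$ is bounded below on $D$, in both cases $\Psi_0\le C$. As $s-t\ge1$ on $Q$, this bounds $\kappa_1$ on $S\cap Q$, and on $S$ by invariance.
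\end{proof}

The lower curvature bound comes from the inverse concavity of $\sigma_k$, as used by Urbas \cite{Urb}. The argument is the viscosity form \cite{BIS} of the constant rank theorem \cite{CGM}.

\begin{lem}\label{lower}
A convex solution $S$ of \eqref{eq} is strictly convex.
\end{lem}

\begin{proof}
Let a smooth function $\psi$ touch $\kappa_n$ from below at a point, and let $J$ be the set of indices $j$ with $\kappa_j=\kappa_n$ at this point. Put $B=\nabla_nA$, and let $\widetilde B$ be obtained from $B$ by setting the rows and columns with index in $J$ equal to zero. By \eqref{BCD} for $-A$ we have $B_{ij}=\nabla_ia_{nj}=\psi_i\delta_{nj}$ for $j\in J$ and all $i$. Hence $|B-\widetilde B|\le2|\nabla\psi|$. Moreover \eqref{BCD} and \eqref{simons} give
\[
\LL\psi\le-\sigma''(B,B)-2\sum_i\sum_{j\notin J}\frac{\sigma^{ii}B_{ij}^2}{\kappa_j-\kappa_n}+\kappa_n\,\sigma^{ii}\kappa_i^2 .
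\]

The function $R\mapsto\sigma_k(R^{-1})$ is convex on positive definite matrices, since its power $-1/k$ is the concave function $(\sigma_n/\sigma_{n-k})^{1/k}$. Differentiate it twice at $R=(A+\varepsilon I)^{-1}$ in the direction $R\widetilde BR$, and let $\varepsilon\to0$. Since $\kappa_j>0$ for $j\notin J$, we get
\[
\sigma''(\widetilde B,\widetilde B)+2\sum_{i,j\notin J}\frac{\sigma^{ii}B_{ij}^2}{\kappa_j}\ge0 .
\]
The tensors $A$ and $\nabla A$ are bounded, as $S/\Lambda_\tau$ is compact, and $\kappa_j-\kappa_n\le\kappa_j$. Combining the two inequalities,
\[
\LL\psi\le C(|\nabla\psi|+\psi).
\]
So $\kappa_n\ge0$ is a viscosity supersolution of a uniformly elliptic equation which has $0$ as a solution. By the strong maximum principle \cite{BD}, either $\kappa_n>0$ or $\kappa_n\equiv0$. Lemma \ref{basic} excludes the second case.
\end{proof}

\begin{cor}\label{compact}
Let $S_j$ be strictly convex solutions of \eqref{eq} with constants $c_j\to c\in(0,\infty)$. If $S_j\subset D_\delta$ for a fixed $\delta>0$, then \eqref{eq} has a strictly convex solution with constant $c$.
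\end{cor}

\begin{proof}
Write $S_j$ as the graph of a convex function $w_j$ on $\R^n$. The $w_j$ are locally uniformly bounded, by Lemma \ref{comparison}(i). By Lemma \ref{upper}, on each ball $|Dw_j|$ is bounded away from $1$ and $|D^2w_j|$ is bounded. The equation $\sigma_k^{1/k}=c_j^{1/k}$ is concave, and it is uniformly elliptic by \eqref{ellip}. The Evans--Krylov and Schauder estimates \cite{GT} give a subsequence converging smoothly on compact sets. The limit is an invariant convex spacelike graph $S\subset D_\delta$ with $\sigma_k=c$. The set $\Lambda_\tau Q$ is closed in $D$, so it contains $S$, and $S/\Lambda_\tau$ is compact. Lemma \ref{lower} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main1} and Theorem \ref{main2}}

For positive definite $R$ put
\[
f(R)=\Big(\binom nk^{-1}\sigma_k(R^{-1})\Big)^{-1/k}.
\]
This function is homogeneous of degree one, $f(I)=1$, and $f^{ij}=\partial f/\partial R_{ij}$ is positive definite. Strictly convex solutions of \eqref{eq} correspond to smooth equivariant functions $h$ with
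\begin{equation}\label{dual}
R_h>0,\qquad f(R_h)=\ell(c).
\end{equation}
The linearised operator
\[
L\varphi=f^{ij}\nabla_i\nabla_j\varphi-\varphi\sum_if^{ii}
\]
is an isomorphism from $C^{2,\alpha}(M)$ to $C^\alpha(M)$, since its zero order coefficient is negative. Hence the set $\mathcal I$ of those $c>0$ for which \eqref{dual} is solvable is open.

With $\bar h$ as in \eqref{hbar} and $h=\bar h+\ell(c)(\varphi-1)$, equation \eqref{dual} becomes
\[
f\big(g+\ell(c)^{-1}R_{\bar h}+\nabla^2\varphi-\varphi g\big)=1\qquad\text{on }M.
\]
By the implicit function theorem this has a solution for all small $c>0$, and $\varphi\to0$ as $c\to0$. We define
\[
c_*=\sup\{c>0:\ (0,c)\subset\mathcal I\}\in(0,\infty].
\]

For $0<c<c_*$ let $S_c$ be the solution, $h_c$ its support function, and $K_c$ the closed convex set bounded by $S_c$. By Lemma \ref{comparison}(ii) and the implicit function theorem, $h_c$ depends smoothly on $c$. Differentiating \eqref{dual} gives $L(\partial_ch_c)=\ell'(c)<0$. Looking at a minimum point of $\partial_ch_c$, we find
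\begin{equation}\label{mono}
\partial_ch_c>0 .
\end{equation}
Thus $h_c$ increases, as $c\to c_*$, to a convex equivariant function $h_*\le h_\tau$, and the convergence is locally uniform. It is the support function of the closure $K_*$ of $\bigcup_cK_c$.

\begin{lem}\label{contact}
Suppose that $c_*<\infty$. Then
\begin{itemize}
\item[(i)] $h_*=h_\tau$ at some point of $\Hn$;
\item[(ii)] $h_*\not\equiv h_\tau$;
\item[(iii)] there is a stratum of dimension less than $k/2$.
\end{itemize}
\end{lem}

\begin{proof}
If (i) fails, then $h_c\le h_\tau-\delta$ for some $\delta>0$ and all $c<c_*$. Corollary \ref{compact} gives $c_*\in\mathcal I$. As $\mathcal I$ is open, this contradicts the definition of $c_*$.

For the other assertions we use the Klein model. For a function $h$ on $\Hn$ let $\hat h(z)=h(1,z)$, $|z|<1$. With $\xi=(1,z)/\sqrt{1-|z|^2}$ we have
\[
D^2\hat h=\sqrt{1-|z|^2}\;\xi^*R_h .
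\]
The principal curvatures of $S_c$ satisfy $\kappa_1\cdots\kappa_k\le c$ and $\kappa_k\le c^{1/k}$. So, for $k\le j\le n$, the product of the $j$ smallest eigenvalues of $R_{h_c}$ is at least $c_*^{-j/k}$. By the interlacing of eigenvalues, the same bound holds for the determinant of $R_{h_c}$ on any $j$-dimensional subspace. Monge--Amp\`ere measures converge weakly under locally uniform convergence. Hence, for every affine subspace $\Pi$ of dimension $j\ge k$,
\begin{equation}\label{MA}
\det D^2\big(\hat h_*|_\Pi\big)\ \text{ is locally bounded below by a positive constant}
\end{equation}
in the sense of Alexandrov.

Every stratum contains a segment, so each subgradient of $\hat h_\tau$ is a subgradient at more than one point. Such subgradients form a null set, and the Monge--Amp\`ere measure of $\hat h_\tau$ vanishes. Now (ii) follows from \eqref{MA} with $j=n$.

Let $\xi$ be a point as in (i), and choose $x$ with $\ip x\cdot\le h_*$ and equality at $\xi$. Then $\ip x\cdot\le h_*\le h_\tau$, so $\Sigma_x$ is a stratum containing $\xi$, and $h_*=\ip x\cdot$ on $\Sigma_x$. Suppose that $\dim\Sigma_x\ge k/2$. Choose a $k$-dimensional affine subspace $\Pi$ which meets $\Sigma_x$, in the Klein model, in a convex set of dimension at least $k/2$. Then $\hat h_*|_\Pi$ agrees with a supporting affine function on this set. By a theorem of Caffarelli \cite{Caf}, see also \cite[Lemma 2.3]{Moo}, a convex function of $k$ variables with $\det D^2\ge1$ cannot agree with a supporting affine function on a set of dimension $k/2$ or more. This contradicts \eqref{MA} and proves (iii).
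\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) For $0<c<c_*$ the solution $S_c$ is strictly convex, and it is unique by Lemma \ref{comparison}(ii). There is no solution for $c\le0$, by Lemma \ref{basic}. Suppose that $c_*<\infty$ and that $S$ is a solution, convex or not, with constant $c\ge c_*$. By Lemma \ref{basic}, $S\subset D_\delta$ for some $\delta>0$. By Lemma \ref{comparison}(ii), each $S_{c'}$ with $c'<c_*$ lies on $S$ or in its future, hence in $D_\delta$. Thus $h_*\le h_\tau-\delta$, which contradicts Lemma \ref{contact}(i).

(ii) Consider the equivariant map
\[
Y(\xi,c)=\nabla h_c(\xi)-h_c(\xi)\xi,\qquad(\xi,c)\in\Hn\times(0,c_*).
\]
By \eqref{mono} we have $\ip{\partial_cY}\xi=\partial_ch_c>0$, so $Y$ is a local diffeomorphism. Also by \eqref{mono}, $K_c$ lies in the interior of $K_{c'}$ for $c<c'$, so $Y$ is injective. As $c\to0$ we have $h_c-\bar h\to-\infty$ uniformly, so $\bigcap_cK_c=\emptyset$. Since $S_c$ varies continuously, the image of $Y$ is the interior of $K_*$. This set is therefore smoothly foliated by the $S_c$.

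If $c_*=\infty$, then $h_*=h_\tau$ by \eqref{C0}, and the interior of $K_*$ is $D$. If $c_*<\infty$, the open set $D\setminus K_*$ is nonempty by Lemma \ref{contact}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
This follows from Lemma \ref{contact}(iii) and Theorem \ref{main1}.
\end{proof}

\section{Proof of Theorem \ref{main3} and Theorem \ref{main4}}

The next lemma says that a hypersurface of large $\sigma_k$ curvature has to pass below the centres of all large discs in $\overline D$. The barrier is a Lorentzian version of Pogorelov's example, as in \cite{BF}. We maximise over all discs at once, and this replaces any compactness assumption on the corresponding stratum.

\begin{lem}\label{barrier}
Let $m>n-k/2$. There is $C_0=C_0(n,k)$ with the following property. If a Cauchy hypersurface $S$ satisfies $\sigma_k\ge c>C_0r^{-k}$, then no $m$-dimensional spacelike disc of radius $r$ contained in $\overline D$ has its centre in the timelike past of $S$.
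\end{lem}

\begin{proof}
Put $d=n-m$, so that $2d<k$, and
\[
N=2k+2,\qquad \ell=\ell(c),\qquad a=\ell r^{-N}.
\]
Taking $C_0$ large, we may assume that $N\ell/r\le1/2$.

A disc is given by its centre $z$ and its direction $P$, a spacelike $m$-dimensional linear subspace. For a point $p$ we write
\[
p-z=y+\zeta,\qquad y\in P,\quad\zeta\in P^\perp\cong\R^{d,1}.
\]
Let $\mathcal T$ be the set of triples $(z,P,p)$ such that the disc of radius $r$ given by $(z,P)$ lies in $\overline D$, $p\in S$, $|y|\le r$ and $\zeta\in\mathcal C$. On $\mathcal T$ consider
\[
\Phi=|\zeta|-a|y|^N .
\]
Since $z+y\in\overline D$, Lemma \ref{comparison}(i) gives $|\zeta|\le\ell$. So $\Phi\le\ell$, and $\Phi\le0$ when $|y|=r$.

Suppose that the centre $z$ of some disc lies in the timelike past of $S$. A future timelike ray from $z$ orthogonal to $P$ meets $S$. Hence $\Phi_0=\sup_{\mathcal T}\Phi>0$. We claim that the supremum is attained. Take a maximising sequence. By invariance, we may assume that the points $p$ stay in a compact set. The points $z+y\in\overline D$ lie in the past of $p$, so they are bounded by \eqref{coercive}. Thus the vectors $\zeta$ are bounded, and $|\zeta|\ge\Phi_0/2$. So $\zeta/|\zeta|$ stays in a compact subset of $\Hn$. As $P\subset\zeta^\perp$, a subsequence of the triples converges in $\mathcal T$, which proves the claim.

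Fix a maximising triple $(z,P,p)$. Then $|y|<r$ at $p$. Near $p$, the hypersurface $S$ is touched from the future by
\[
\mathcal B=\{z+y+w(y)\eta:\ y\in P,\ |y|<r,\ \eta\in\Hn\cap P^\perp\},\qquad w(y)=\Phi_0+a|y|^N .
\]
We have $|Dw|\le N\ell/r\le1/2$, so $\mathcal B$ is spacelike, with unit normal $\rho\,(Dw+\eta)$, where $\rho=(1-|Dw|^2)^{-1/2}$. Its principal curvatures are $\rho/w$, with multiplicity $d$, and the eigenvalues of $\rho\,D^2w$ with respect to $I-Dw\otimes Dw$. The latter lie between $0$ and $2N^2a|y|^{N-2}$. Since $A\le A_{\mathcal B}$ at $p$, and $A\in\Gamma_k$ by Lemma \ref{basic},
\[
c\le\sigma_k(A_{\mathcal B})\le C(n,k)\sum_{j=0}^dw^{-j}\big(a|y|^{N-2}\big)^{k-j}.
\]
If $y=0$, the right hand side vanishes, which is impossible. Otherwise we use $w\ge a|y|^N$. For $j\le d$ we have $k-2j\ge1$, so $N(k-2j)-2(k-j)>0$. Therefore
\[
w^{-j}\big(a|y|^{N-2}\big)^{k-j}\le a^{k-2j}\,r^{N(k-2j)-2(k-j)}=\Big(\frac\ell r\Big)^{k-2j}r^{-k}\le r^{-k}.
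\]
Thus $c\le C(n,k)r^{-k}$. This is a contradiction if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A Cauchy hypersurface is an entire graph in $D$, so every point of $\partial D$ lies in its timelike past. Lemma \ref{barrier} gives $\min_S\sigma_k\le C_0r^{-k}$. The other assertions follow from Theorem \ref{main1}.
\end{proof}

We now recall the bending construction. Consider finitely many closed embedded totally geodesic hypersurfaces of $M$, each with a positive weight. Their lifts form a locally finite, $\Lambda$-invariant family $\mathcal W$ of hyperplanes of $\Hn$, which we call walls. Fix $o\in\Hn$ on no wall. For $W\in\mathcal W$ let $v_W$ be the spacelike vector orthogonal to $W$ whose length is the weight of $W$ and which satisfies $\ip{v_W}o<0$. The sum
\begin{equation}\label{bend}
h(\xi)=\sum_{W\in\mathcal W}\max\{\ip{v_W}\xi,0\}
\end{equation}
is locally finite, so $h$ is convex. We have $\gamma^{-1}v_W=\pm v_{\gamma^{-1}W}$, with the minus sign exactly when $W$ separates $o$ from $\gamma o$. Hence $h$ is equivariant for
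\[
\tau_\gamma=\sum_{W\text{ separates }o\text{ from }\gamma o}v_W ,
\]
and the equivariance relation shows that $\tau$ is a cocycle. This is the cocycle obtained by bending.

\begin{proof}[Proof of Theorem \ref{main4}]
For $\xi\in\Hn$ let $L_\xi$ be the intersection of the walls through $\xi$, with $L_\xi=\Hn$ if there are none. It is a totally geodesic subspace of dimension at least $n-m\ge1$. Near $\xi$, the function \eqref{bend} agrees on $L_\xi$ with a linear function. Applying Lemma \ref{maximal} in both directions, we get $h=h_\tau$.

Let $\Sigma_x$ be a stratum and $\xi\in\Sigma_x$. The function $h_\tau-\ip x\cdot$ is nonnegative, vanishes at $\xi$, and is linear on $L_\xi$ near $\xi$. So it vanishes on $L_\xi$ near $\xi$, and $\dim\Sigma_x\ge n-m$. If $k\le2(n-m)$, the foliation exists by Theorem \ref{main2}.

Now let $\xi$ be a point at which the normals of the walls span a space of dimension $m$. Consider the points
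\[
x=\sum_{\ip{v_W}\xi>0}v_W+\sum_{W\ni\xi}s_Wv_W,\qquad0\le s_W\le1 .
\]
Each of them satisfies $\ip x\cdot\le h_\tau$, with equality at $\xi$, so it lies in $\partial D$. They form an $m$-dimensional polytope parallel to $\xi^\perp$, which contains a spacelike disc of dimension $m$. If $k>2(n-m)$, there is no foliation, by Theorem \ref{main3}.

It remains to find families of each rank. We use the arithmetic manifolds of Millson \cite{Mil}. Consider the quadratic form
\[
q=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2 .
\]
The group $O^+(q,\mathbb Z[\sqrt2])$ is a cocompact lattice in $O^+(q,\R)\cong O^+(n,1)$. A principal congruence subgroup $\Lambda$ of sufficiently large prime level is torsion free and orientation preserving. It is normalised by the reflections $x_j\mapsto-x_j$, $1\le j\le n$, which therefore induce isometries of $M=\Hn/\Lambda$. These isometries all fix the image $p_0$ of the intersection point of the hyperplanes $\{x_j=0\}$.

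Let $N_j$ be the component through $p_0$ of the fixed point set of the $j$-th isometry. It is a closed embedded totally geodesic hypersurface, and $N_1,\dots,N_n$ are mutually orthogonal at $p_0$. The family $N_1,\dots,N_m$ has rank at most $m$, since each member is embedded, and this rank is attained at $p_0$. This completes the proof.
\end{proof}

\end{document}
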